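\documentclass{article}
\usepackage[utf8]{inputenc}
\usepackage[T1]{fontenc}
\usepackage[margin=1.1in]{geometry}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[round]{natbib}

\newcommand{\R}{\mathbb{R}}
\newcommand{\E}{\mathbb{E}}
\newcommand{\bP}{\mathbb{P}}
\newcommand{\bQ}{\mathbb{Q}}
\newcommand{\cV}{\mathcal{V}_\kappa}
\newcommand{\cQ}{\mathcal{Q}}
\newcommand{\bmu}{\boldsymbol{\mu}}
\newcommand{\sg}{\bar\nabla}
\newcommand{\HS}{\mathrm{HS}}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{remark}[theorem]{Remark}
\newtheorem{example}{Example}

\title{Mode proportions from MCMC outputs: a barrier for all post-processing methods and a matching estimator}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

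\begin{abstract}
Stein thinning and related algorithms post-process the output of Markov chain Monte Carlo (MCMC) from the log-density and its derivatives at the particles. They are known to miss the relative weights of distant modes, and several corrections have been proposed. We determine how many particles any such correction needs. For targets on $\R^d$ whose modes are strongly log-concave with bounded condition number, and with independent draws inside each mode, the answer is
\[
\exp\big(\Theta(d^{1/3}(\log d)^{2/3})\big).
\]
The same number is necessary and sufficient to compute a marginal likelihood from posterior draws. The lower bound applies to every procedure that reads the exact log-density, score and Hessian at each particle, and it holds for condition numbers arbitrarily close to one. With polynomially many particles, no diagnostic of this kind can tell an exact sample from one that puts half of its points in a mode of weight $e^{-\Omega(d)}$. The matching upper bound uses log-density values only, and does not deteriorate as the modes move apart. It follows from a covering theorem for log-concave densities in relative entropy.
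\end{abstract}

\section{Introduction}

Bayesian computation relies on Markov chain Monte Carlo (MCMC) to produce particles from a posterior density $p$ that is known only up to a constant. When $p$ has distant modes, a chain often explores one of them well and never leaves it. The pooled output of several chains then has the right shape inside each mode, and arbitrary proportions between modes. Since likelihood evaluations are expensive, one would like to repair this output afterwards, using only quantities stored at the particles. Stein thinning \citep{riabiz}, black-box importance sampling \citep{liulee} and debiased compression \citep{li} are procedures of this kind. They read the score $\nabla\log p$ through the kernelized Stein discrepancy (KSD) \citep{gorham}.

The score hardly depends on the weights of distant modes, and methods built on it inherit this blindness \citep{wenliang,koehler}. \citet{benard} analyzed the failure for Stein thinning, and introduced a regularized algorithm that also reads the log-density and its second derivatives. For two modes, they prove that some regularization strength gives the correct proportions, but this strength depends on the unknown weights. More recently, \citet{monmarche} proposed a general reweighting of existing samples, which performs well on synthetic examples up to dimension about one hundred. These works leave a basic question open: \emph{does the output contain the mode weights at all?} The weight of a mode is proportional to the integral of the unnormalized density over it. The question therefore includes the classical problem of computing a marginal likelihood from posterior draws \citep{newton,gelfand}.

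Two earlier results are closest to ours. If the density can be evaluated at new points, \citet{ge} compute the integral of a well-conditioned log-concave function to constant accuracy with $\tilde O(d^{4/3})$ queries, and show that $d^{1-o(1)}$ are needed. On the other hand, \citet{eldan11} answered a question of Lov\'asz by proving that $\exp(d^{\epsilon})$ uniform points do not determine the volume of a convex body, for an unspecified $\epsilon>0$. There, the density is constant at the particles, and the volume is hidden in a boundary that they never touch. Smooth targets have no such boundary, and their log-density and score are informative at every particle. For them, we know of no earlier superpolynomial lower bound, and of no subexponential upper bound.

This article shows that the number $n$ of particles needed for smooth, well-conditioned modes satisfies
\[
\log n\asymp\Lambda_d,\qquad\text{where}\quad \Lambda_d=d^{1/3}(\log d)^{2/3}.
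\]
Section \ref{sec:lower} gives the lower bound and its consequences for thinning and for diagnostics. Section \ref{sec:upper} introduces an estimator that attains it. All proofs are in Appendices \ref{app:lower}--\ref{app:upper}. We first define the targets and the procedures under study.

\paragraph{Multimodal targets.}
We write $|\cdot|$ for the Euclidean norm, and assume $d\ge2$.

\begin{definition}[Well-conditioned modes]
For $\kappa>1$, let $\cV$ be the set of functions $V:\R^d\to\R$ with a Lipschitz gradient and $\kappa^{-1}I\preceq\nabla^2V\preceq\kappa I$ almost everywhere. Let $x_V$ be the minimizer of $V$, and set $Z_V=\int e^{-V}$ and $p_V=e^{-V}/Z_V$. A target with $J$ modes is the law $\bP$ with density
\[
p\propto\tilde p=\sum_{j=1}^Je^{-V_j},\qquad V_1,\dots,V_J\in\cV .
\]
Its weights are $w_j=Z_{V_j}/\sum_lZ_{V_l}$, and its separation is $\min_{j\ne l}|x_{V_j}-x_{V_l}|$.
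\end{definition}

\paragraph{Post-processing procedures.}
We model an ideal sampler, which finds every mode and mixes perfectly inside each one, but does not move between them.

\begin{definition}[Record]
For each $j$, draw $n$ particles from $p_{V_j}$, all independent. Their \emph{record} lists, for every particle $X$, its label $j$ and
\[
\big(X,\ \log\tilde p(X),\ \nabla\log\tilde p(X),\ \nabla^2\log\tilde p(X)\big).
\]
A \emph{post-processing procedure} is a measurable, possibly randomized, function of the record.
\end{definition}

The Hessian exists almost surely at each particle. No limit is placed on computation. Stein thinning and regularized Stein thinning are post-processing procedures, for any data-driven choice of kernel, bandwidth and regularization strength. So are the harmonic mean and Gelfand--Dey estimators, including versions whose reference density is fitted to the particles.

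\section{Analysis of Mode Proportion Blindness}\label{sec:lower}

The running example of \citet{benard} is a mixture of two Gaussians. Our hard instances are perturbations of it.

\begin{example}\label{ex}
Let $\bmu=(\mu,\mathbf 0_{d-1})$ with $\mu\ge3\sqrt d$, and let $\tilde p(x)=e^{-V(x+\bmu)}+e^{-V'(x-\bmu)}$, where $V,V'\in\cV$ are both equal to $|x|^2/2$ for $|x|\ge3\sqrt d$.
\end{example}

In this section, $\kappa>1$ is fixed and may be arbitrarily close to one. The symbol $o(1)$ refers to $d\to\infty$, uniformly in $n$ and $\mu$.

\subsection{Blindness to the normalizing constant}

We begin with a single mode, so that $\tilde p=e^{-V}$.

\begin{theorem}[Indistinguishable potentials]\label{thm:lower}
There is $c=c(\kappa)\in(0,1)$ such that the following holds for $d$ large and $d^2\le n\le e^{c\Lambda_d}$. Set
\[
\Delta=c\,d\,\Big(\frac{\log d}{\log n}\Big)^3\ \ge\ \log d .
\]
There are random potentials $V^0,V^1\in\cV$, equal to $|x|^2/2$ for $|x|\ge3\sqrt d$, and numbers $z_0,z_1>0$ with $z_0\ge e^{\Delta}z_1$, such that:
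\begin{itemize}
\item[(i)] for $a\in\{0,1\}$, with probability $1-o(1)$, we have $|Z_{V^a}/z_a-1|\le2n^{-2}$ and $\int_{|x|>2\sqrt d}p_{V^a}\le n^{-2}$;
\item[(ii)] the laws of the records of $n$ particles under $V^0$ and under $V^1$, averaged over the potential, are at total variation distance $o(1)$.
\end{itemize}
\end{theorem}

Theorem \ref{thm:lower}, proved in Appendix \ref{app:lower}, implies that every estimator of $\log Z_V$ errs by at least $\Delta/3$ with probability at least $1/2-o(1)$, for some $V\in\cV$. When $n$ is polynomial in $d$, this error is of order $d$.

The exponent $1/3$ arises as follows. We perturb the Gaussian log-density by a function of random polynomials of degree of order $k$. A bounded Hessian allows the perturbation to have variance $\sigma^2\asymp d/k^2$. Its values at the particles look independent as long as $\log n\ll k\log d$. Moreover, the particles fall where the perturbation is about $\sigma$ standard deviations above its Gaussian mean, so they see only a narrow window of its distribution as long as $\log n\ll\sigma^2$. The Gaussian mass of this window can then be changed without changing what is seen inside it. The two constraints meet at $k\log d\asymp d/k^2\asymp\Lambda_d$. The main difficulty is that this change normally shows in the score and the Hessian. Lemma \ref{lem:link} cancels the effect exactly, by combining six independent polynomials of different degrees.

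\subsection{Blindness of thinning algorithms and diagnostics}

Placing $V^0$ in one mode and $V^1$ in the other gives two targets with opposite weights and nearly the same record. Below, $c$, $n$ and $\Delta$ are as in Theorem \ref{thm:lower}, and the procedures may know $\mu$.

\begin{theorem}[Every post-processing procedure is blind]\label{thm:blind}
Let a post-processing procedure return a number $\hat w$, or a probability measure $\hat\bQ$. Then, with suprema over the targets of Example \ref{ex},
\[
\sup\E|\hat w-w_1|\ge\tfrac12-o(1),\qquad
\sup\E\big|\hat\bQ(x^{(1)}<0)-\bP(x^{(1)}<0)\big|\ge\tfrac12-o(1).
\]
\end{theorem}

An error of $1/2$ is achieved by ignoring the data and giving half of the mass to each mode. This is the behavior that \citet{benard} identify as Pathology I of Stein thinning. By Theorem \ref{thm:blind}, it is asymptotically minimax when $n\le e^{c\Lambda_d}$, and no regularization or tuning rule improves on it in the worst case. The failure cannot even be detected.

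\begin{corollary}[Every diagnostic is blind]\label{cor:test}
Consider a test based on the record of $n$ particles. Suppose that, for every target of Example \ref{ex}, it accepts an iid sample from $p$ with probability at least $1-\delta$. Then, for some target of Example \ref{ex} with $w_2\le2e^{-\Delta}$, it accepts an iid sample from $\frac12(p_{V_1}+p_{V_2})$ with probability at least $1-\delta-o(1)$.
\end{corollary}

Both results are proved in Appendix \ref{app:blind}. The corollary covers the KSD with any kernel, and any Stein operator computed from two derivatives of $\log p$. Diagnostics that evaluate $p$ away from the particles, such as the perturbed KSD of \citet{liuduncan}, are outside its scope.

\begin{remark}
The lower bounds are proved for independent draws inside each mode. They therefore apply to any method meant to work with an arbitrary sampler. They do not exclude methods that exploit the dependence between successive states of a particular chain, or derivatives of order three and higher.
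\end{remark}

\section{Calibrated Thinning}\label{sec:upper}

We now show that $e^{C\Lambda_d}$ particles are enough. The procedure estimates the mass of each mode first, and then thins each mode separately. It is defined in Subsection \ref{sec:algo} and analyzed in Subsection \ref{sec:theory}.

\subsection{Algorithm}\label{sec:algo}

\paragraph{Mass of one mode.}
For any probability density $q$ and $X\sim p_V$, we have $\E[q(X)e^{V(X)}]=1/Z_V$ \citep{gelfand}. An empirical average typically falls far below this mean, unless the sample size exceeds roughly $\exp \mathrm{KL}(q\,\|\,p_V)$ \citep{chatterjee}. Once its largest terms are removed, however, the average is very unlikely to overshoot. We can thus try many densities $q$ and keep the largest answer.

Given $\varepsilon\in(0,1/2]$, set
\[
k=\big\lceil(d/\log d)^{1/3}\big\rceil,\qquad R=\sqrt{\kappa d}+\sqrt{2\kappa\log(4/\varepsilon)} .
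\]
Let $\cQ=\cQ(k,R)$ be the finite family of Theorem \ref{thm:cover} below, and let $r=\lceil384\,\varepsilon^{-2}\log(8|\cQ|/\varepsilon)\rceil$. From particles $X_1,\dots,X_n$ of one mode, define $\hat Z$ by
\begin{equation}\label{eq:est}
\frac1{\hat Z}=\max_{q\in\cQ}\ \frac1{n-1}\sideset{}{'}\sum_{2\le i\le n}\frac{q(X_i-X_1)}{\tilde p(X_i)},
\end{equation}
where the prime means that the $r$ largest terms are omitted.

\paragraph{Calibrated thinning.}
Compute \eqref{eq:est} in each mode $j$, with $\varepsilon/(16J)$ in place of $\varepsilon$, and set $\hat w_j=\hat Z_j/\sum_l\hat Z_l$. To select $m$ particles, choose integers $m_j\ge0$ with sum $m$ and $|m_j-m\hat w_j|\le1$. Then select $m_j$ particles of mode $j$ by any rule, for instance Stein thinning.

\subsection{Theoretical properties}\label{sec:theory}

\paragraph{Covering in relative entropy.}
The estimator needs a small family $\cQ$ that contains a usable reference density for every mode.

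\begin{theorem}[Covering]\label{thm:cover}
There is $C=C(\kappa)$ with the following property. For every integer $1\le k\le d$ and every $R\ge0$, there is a family $\cQ(k,R)$ of probability densities, with
\[
\log|\cQ(k,R)|\le d^{Ck}\log(2+R),
\]
such that each $V\in\cV$ with $|x_V|\le R$ admits $q\in\cQ(k,R)$ satisfying
\[
\Pr_{Y\sim q}\Big(\log\frac{q(Y)}{p_V(Y)}>C\Big(\frac d{k^2}+t\Big)\Big)\le2e^{-t}\qquad\text{for all }t\ge0 .
\]
\end{theorem}

The proof, in Appendix \ref{app:cover}, encodes each density by the drift of its F\"ollmer process \citep{follmer,lehec}, and approximates this drift by a polynomial of degree $k$ in the driving Brownian motion. Low-degree approximation in Gaussian space is a standard tool of learning theory \citep{kos,bizeul}, and first-order Malliavin bounds for the F\"ollmer process are due to \citet{mikulincer}. First-order bounds give an error $d/k$, which would lead to the exponent $1/2$. We prove a second-order bound, which gives $d/k^2$ and matches Section \ref{sec:lower}.

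\paragraph{Recovery of mode proportions.}
The cost $\log|\cQ|=d^{O(k)}$ of the maximum in \eqref{eq:est} and the cost $e^{O(d/k^2)}$ of importance sampling are balanced by our choice of $k$.

\begin{theorem}[Normalizing constant]\label{thm:Z}
Let $\tilde p=e^{-V}$ with $V\in\cV$. There is $C=C(\kappa)$ such that, if $n\ge\varepsilon^{-C}e^{C\Lambda_d}$, then $|\hat Z/Z_V-1|\le\varepsilon$ with probability at least $1-\varepsilon$.
\end{theorem}

\begin{theorem}[Mode weights]\label{thm:w}
There is $C=C(\kappa)$ such that, if $n\ge(J/\varepsilon)^Ce^{C\Lambda_d}$ and the separation is at least $C\sqrt{d+\log(nJ/\varepsilon)}$, then $\sum_j|\hat w_j-w_j|\le\varepsilon$ with probability at least $1-\varepsilon$. On this event, the empirical measure $\bQ_m$ returned by calibrated thinning satisfies
\[
D(\bP,\bQ_m)\le\varepsilon+\frac Jm+\sum_{j:\,m_j>0}\frac{m_j}m\,D(p_{V_j},\bQ^j).
\]
Here $\bQ^j$ is the empirical measure of the particles selected in mode $j$, and $D$ is any integral probability metric whose test functions are bounded by one.
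\end{theorem}

Thus the multimodal problem reduces to thinning within log-concave modes. The guarantee needs no lower bound on the weights, and no upper bound on the distance between modes. Together with Section \ref{sec:lower}, it gives our main conclusion. The three results of this paragraph are proved in Appendix \ref{app:upper}.

\begin{corollary}[Sample complexity]\label{cor:main}
Fix $\kappa>1$. There are $c,C,C'>0$ such that, for $d$ large and every $s\ge C'\sqrt d$, the following holds. Let $n^\star$ be the smallest $n$ for which some post-processing procedure estimates $w_1$ within $0.1$, with probability $0.9$, for every two-mode target of separation at least $s$. Then
\[
c\,d^{1/3}(\log d)^{2/3}\le\log n^\star\le C\,d^{1/3}(\log d)^{2/3}.
\]
The same bounds hold for estimating $Z_V$ within a factor two, with probability $0.9$, for every $V\in\cV$.
\end{corollary}

\section{Conclusion}

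In high dimension, mode proportion blindness comes from a lack of information in the output, and no choice of discrepancy removes it. For well-conditioned log-concave modes, recovering the weights from independent draws takes $\exp(\Theta(\Lambda_d))$ particles. Scores and Hessians change at most the constant in the exponent, whereas polynomially many new evaluations suffice \citep{ge}. A method with polynomial guarantees must therefore query the target again, assume more about the modes, or use information beyond the record. Our bounds are worst-case and information-theoretic. In particular, \eqref{eq:est} searches a very large family and is not meant as a practical algorithm. Whether running time $\exp(O(\Lambda_d))$ is achievable, and whether a full Langevin trajectory is more informative than independent draws, remain open.

\appendix
\section*{Appendix}

\section{Proof of Theorem \ref{thm:lower}}\label{app:lower}

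In this appendix, $C,c_0,c_1,c_2$ are positive absolute constants, and $C$ may change from line to line. We set $K=\mathrm{diag}(1,2,\dots,6)$, and $\gamma$ is the standard Gaussian measure on $\R^d$. The gradient and Hessian on the unit sphere are written $\sg$ and $\sg^2$. A \emph{standard} tensor has iid $\mathcal N(0,1)$ entries.

As in \citet{eldan11}, we draw the target at random, show that its normalizing constant concentrates, and reduce the comparison to a single particle. We use three lemmas, which are proved after the theorem.

\begin{lemma}[Two link functions]\label{lem:link}
There are $c_0,c_1\in(0,1)$ such that, for all $\sigma\ge1$ and $0<\tau\le c_0$, there exist smooth functions $\Phi_0,\Phi_1:\R^6\to\R$ and Borel sets $D_0,D_1\subset\R^6$ with the following properties. Let $\nu_a$ be the measure with density $e^{\sigma^2\Phi_a}$ with respect to $\mathcal N(0,\sigma^{-2}I_6)$.
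\begin{itemize}
\item[(a)] $|\Phi_a(0)|\le C$, $|\nabla\Phi_a|\le C$ and $\|\nabla^2\Phi_a\|\le C\tau$.
\item[(b)] For $y\in D_a$, write $\alpha=\nabla\Phi_a(y)$. Then $\nabla^2\Phi_a(y)=ff^\top/\theta$ for a vector $f=f_a(y)$ and a number $\theta=\theta_a(y)>0$. Moreover $f^\top K\alpha=0$, and the numbers $\alpha^\top K\alpha$, $\alpha^\top K^2\alpha$ and $f^\top Kf$ depend neither on $y$ nor on $a$.
\item[(c)] $\nu_a(D_a^c)\le Ce^{-c_0\sigma^2}\nu_a(\R^6)$.
\item[(d)] Let $O_a(y)=\big(\Phi_a(y),\,y^\top K\nabla\Phi_a(y),\,\theta_a(y)\big)$. For every bounded measurable $g$,
\[
\int_{D_0}g(O_0)\,d\nu_0=e^{c_1\tau\sigma^2}\int_{D_1}g(O_1)\,d\nu_1 .
\]
\end{itemize}
\end{lemma}

Part (a) of the next lemma is classical for spherical spin glasses \citep{abc}.

\begin{lemma}[Random polynomials]\label{lem:spin}
Let $W\in(\R^d)^{\otimes N}$ be standard, with $N\ge4$, and let $H(w)=\langle W,w^{\otimes N}\rangle$. Fix a unit vector $u$ and an orthonormal basis of $u^\perp$.
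\begin{itemize}
\item[(a)] There are a standard vector $\xi$ and a standard matrix $\Xi$ on $u^\perp$, linear in $W$, such that $H(u),\xi,\Xi$ are independent and
\[
\sg H(u)=\sqrt N\,\xi,\qquad\sg^2H(u)=-NH(u)I+\tbinom N2^{1/2}(\Xi+\Xi^\top).
\]
The covariance between an entry of $(H(u),\xi,\Xi)$ and an entry of the same triple at a unit vector $u'$ is at most $N^4|u\cdot u'|^{N-4}$ in absolute value.
\item[(b)] With probability at least $1-4e^{-d}$, we have $|H(u)|\le C\sqrt d$, $|\sg H(u)|\le C\sqrt{Nd}$, and, for all unit vectors $w$,
\[
|H(w)-H(u)-\sg H(u)\cdot(w-u)|\le CN\sqrt d\,|w-u|^2 .
\]
\end{itemize}
\end{lemma}

\begin{lemma}[Extension]\label{lem:ext}
Let $U$ be smooth on $\R^d\setminus\{0\}$, and let $M>0$. Let $S$ be the set of points $x$ with $\sqrt d/2\le|x|\le2\sqrt d$, $|U(x)|\le Md$, $|\nabla U(x)|\le M\sqrt d$, and
\[
|U(x')-U(x)-\nabla U(x)\cdot(x'-x)|\le M|x'-x|^2\qquad\text{for all }x'\ne0 .
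\]
There is a function $F$ that vanishes for $|x|\ge3\sqrt d$, satisfies $|F|\le CMd$, has a $CM$-Lipschitz gradient, and has the same value, gradient and Hessian as $U$ almost everywhere on $S$.
\end{lemma}

\begin{proof}[Proof of Theorem \ref{thm:lower}]
\emph{Step 1: the random field.} Let $\beta\in(0,c_0]$ be a small constant that depends only on $\kappa$, and set
\[
k=\Big\lceil\frac{100\log n}{\log d}\Big\rceil,\qquad\sigma=\frac{\beta\sqrt d}k,\qquad\tau=\frac\beta k .
\]
Then $200\le k\le101\log n/\log d$ and $d^{-k/4}\le n^{-25}$. Also, $\sigma^2\ge\beta^2\Lambda_d^3/(101\log n)^2$ and $\tau\sigma^2=\beta^3d/k^3$. Once $\beta$ is fixed, we can therefore choose $c$ so small that
\begin{equation}\label{eq:param}
c_0\sigma^2\ge2\log n,\qquad c_1\tau\sigma^2\ge2\Delta .
\end{equation}
We will also use that $\log n=o(\sqrt d)$.

Let $W=(W_1,\dots,W_6)$ be independent standard tensors of orders $k,2k,\dots,6k$. Fix $a\in\{0,1\}$, and define
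\[
G_l(x)=\big\langle W_l,(x/|x|)^{\otimes kl}\big\rangle,\qquad\Psi(g)=\sigma^2\Phi_a(g/\sigma),\qquad U(x)=\Psi(G(x)).
\]
For each $x\neq0$, the vector $G(x)\in\R^6$ is standard. Hence $\E e^{U(x)}=\bar z$, where $\bar z=\bar z_a=\nu_a(\R^6)$. By Lemma \ref{lem:link}(a), $|\Psi(0)|\le C\sigma^2$, $|\nabla\Psi|\le C\sigma$ and $\|\nabla^2\Psi\|\le C\tau$. In particular, $\bar z\ge e^{-C\sigma^2}$ and $\E e^{2U(x)}\le e^{C\sigma^2}$.

\emph{Step 2: the potential.} Fix $x$ with $\sqrt d/2\le|x|\le2\sqrt d$, and let $u=x/|x|$. Suppose that the bounds of Lemma \ref{lem:spin}(b) hold at $u$ for the six fields. Then $|U(u)|$ and $|\sg U(u)|$ are at most $C\beta d$. For a unit vector $w$, put $r=|w-u|$ and $h=|G(w)-G(u)|$, so that $h\le C\sqrt d(\sqrt k\,r+kr^2)$. Taylor's formula for $\Psi$ gives
\[
|U(w)-U(u)-\sg U(u)\cdot(w-u)|\le C\sigma k\sqrt d\,r^2+C\min(\tau h^2,\sigma h)\le C\beta d\,r^2 .
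\]
We used the first term of the minimum when $kr^2\le1$, and the second otherwise.

Now take $w=x'/|x'|$. Then $r\le2|x'-x|/|x|$. Since $U$ is homogeneous of degree zero, $\nabla U(x)=\sg U(u)/|x|$, and
\[
\nabla U(x)\cdot(x'-x)=\frac{|x'|}{|x|}\,\sg U(u)\cdot(w-u).
\]
This differs from $\sg U(u)\cdot(w-u)$ by at most $C\beta d\,r\,|x'-x|/|x|$. Thus $x$ belongs to the set $S$ of Lemma \ref{lem:ext}, with $M=C\beta$. This happens with probability at least $1-24e^{-d}$. The complement of the shell has exponentially small Gaussian measure, so $\E\gamma(S^c)\le Ce^{-c_2d}$.

Let $F$ be given by Lemma \ref{lem:ext}, and define
\[
V^a(x)=|x|^2/2-F(x),\qquad z_a=(2\pi)^{d/2}\bar z_a .
\]
For $\beta$ small, $V^a\in\cV$. By Lemma \ref{lem:link}(c), by (d) with $g=1$, and by \eqref{eq:param}, we have $z_0/z_1=(1+o(1))e^{c_1\tau\sigma^2}\ge e^\Delta$.

\emph{Step 3: concentration of the normalizing constant.} Let $\varrho$ be the cosine of the angle between $x$ and $x'$. The six pairs $(G_l(x),G_l(x'))$ are independent, with correlations $\varrho^{kl}$. Let $\varphi(t)$ be the value of $\E e^{U(x)+U(x')}$ when these correlations are multiplied by $t\in[0,1]$. Gaussian integration by parts and $|\nabla\Psi|\le C\sigma$ give $|\varphi'|\le C\sigma^2|\varrho|^k\varphi$. Since $\varphi(0)=\bar z^2$, we obtain, for $\beta$ small,
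\begin{equation}\label{eq:two}
\E e^{U(x)+U(x')}\le\bar z^2e^{d|\varrho|^k/8}.
\end{equation}
Under $\gamma\otimes\gamma$, the event $|\varrho|>t$ has probability at most $2e^{-dt^2/2}$. Hence $\iint e^{d\varrho^2/4}\,d\gamma\,d\gamma\le3$, and
\begin{equation}\label{eq:overlap}
\iint_{|\varrho|>d^{-1/4}}e^{d|\varrho|^k/8}\,d\gamma\,d\gamma\le3e^{-\sqrt d/8}.
\end{equation}
It follows that the variance of $\bar z^{-1}\int e^Ud\gamma$ is at most $d^{1-k/4}+3e^{-\sqrt d/8}\le n^{-24}$. Next, the Cauchy--Schwarz inequality and $|F|\le C\beta d$ give, for $\beta$ small,
\[
\E\int_{S^c}(e^U+e^F)\,d\gamma\le Ce^{C\beta d-c_2d/2}\le C\bar z\,e^{-c_2d/4}.
\]
By the inequalities of Chebyshev and Markov, with probability $1-o(1)$,
\begin{equation}\label{eq:good}
\Big|\bar z^{-1}\int e^Fd\gamma-1\Big|\le2n^{-2}\qquad\text{and}\qquad\int_{S^c}p_{V^a}\le n^{-2}.
\end{equation}
This proves (i).

\emph{Step 4: reduction to independent observations.} Choose the bases of $u^\perp$ measurably in $u$. Let $\eta(x)$ collect the triples $(G_l,\xi_l,\Xi_l)_{l\le6}$ of Lemma \ref{lem:spin}(a) at $x/|x|$. For fixed $x$, it is a standard vector of dimension at most $6d^2$. The value, gradient and Hessian of $U$ at $x$ are functions of $(x,\eta(x))$.

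Given $W$, draw $X_1,\dots,X_n$ from $p_{V^a}$. Let $\mathcal A$ be the event that \eqref{eq:good} holds, all $X_i$ lie in $S$, all pairwise cosines are at most $d^{-1/4}$ in absolute value, and $|\eta(X_i)|^2\le d^3$ for all $i$. The first two conditions fail with probability $o(1)$. By \eqref{eq:two} and \eqref{eq:overlap}, they hold while the third fails with probability at most $Cn^2e^{-\sqrt d/8}$. The density of $p_{V^a}$ with respect to $\gamma$ is at most $e^{C\beta d}$, so the fourth fails with probability at most $ne^{C\beta d}\Pr(\chi^2_{6d^2}>d^3)$. Thus $\Pr(\mathcal A)=1-o(1)$.

On $\mathcal A$, the joint law of $(W,X_1,\dots,X_n)$ is at most
\begin{equation}\label{eq:planted}
(1+o(1))\,\Pr(dW)\prod_{i=1}^n\frac{e^{\Psi(G(x_i))}}{\bar z}\,\gamma(dx_i).
\end{equation}
Fix $x_1,\dots,x_n$ satisfying the condition on cosines. Under $\Pr(dW)$, the vector $\eta=(\eta(x_i))_{i\le n}$ is centered Gaussian, with covariance $I+\Gamma$. By Lemma \ref{lem:spin}(a),
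\[
\|\Gamma\|\le6nd^2(6k)^4d^{-(k-4)/4}\le n^{-21}.
\]
Its density with respect to the standard Gaussian law is at most $\exp(\|\Gamma\|(6nd^2+|\eta|^2))$. This is $1+o(1)$ when $|\eta|^2\le nd^3$.

Let $\mathsf P_a$ be the law under which $X\sim\gamma$, $G/\sigma\sim\nu_a/\bar z_a$, the $\xi_l$ and $\Xi_l$ are standard, and all of these are independent. By \eqref{eq:planted}, the law of $(X_i,\eta(X_i))_{i\le n}$ restricted to $\mathcal A$ is at most $(1+o(1))\mathsf P_a^{\otimes n}$. It has mass $1-o(1)$, so it is within $o(1)$ of $\mathsf P_a^{\otimes n}$ in total variation. On $\mathcal A$, the record can almost surely be computed with $U$ in place of $F$. Its law is thus within $o(1)$ of $\mathsf R_a^{\otimes n}$, where $\mathsf R_a$ is the law of the one-particle record computed from $\mathsf P_a$.

\emph{Step 5: one particle.} Under $\mathsf P_a$, condition on $X$ and on $y=G/\sigma$, and suppose that $y\in D_a$. Lemmas \ref{lem:link}(b) and \ref{lem:spin}(a) give $U=\sigma^2\Phi_a(y)$ and
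\begin{align*}
\sg U&=\sigma\sum_l\alpha_l\sqrt{kl}\,\xi_l,\\
\sg^2U&=-k\sigma^2(y^\top K\alpha)I+\sigma\sum_l\alpha_l\tbinom{kl}2^{1/2}(\Xi_l+\Xi_l^\top)+\frac{\omega\omega^\top}\theta,
\qquad\omega=\sum_lf_l\sqrt{kl}\,\xi_l .
\end{align*}
The vectors $\sg U$ and $\omega$ are centered Gaussian, with covariances $k\sigma^2(\alpha^\top K\alpha)I$ and $k(f^\top Kf)I$. They are independent, because $f^\top K\alpha=0$. The matrix $\sum_l\alpha_l\binom{kl}2^{1/2}\Xi_l$ is independent of both, and has iid centered Gaussian entries of variance $(k^2\alpha^\top K^2\alpha-k\alpha^\top K\alpha)/2$. None of these variances depends on $y$ or $a$.

The conditional law of the record therefore depends on $(y,a)$ only through $O_a(y)$. By Lemma \ref{lem:link}(d), the law of $O_a(y)$ given $y\in D_a$ is the same for $a=0$ and $a=1$. By (c) and \eqref{eq:param}, the total variation distance between $\mathsf R_0$ and $\mathsf R_1$ is at most $Ce^{-c_0\sigma^2}\le Cn^{-2}$. The distance between their $n$-fold products is at most $C/n$, which proves (ii).
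\end{proof}

\begin{proof}[Proof of Lemma \ref{lem:link}]
Each $\Phi_a$ is the envelope of a curve of affine functions. We bend this curve so as to satisfy (b), without changing the distribution of the values of $\Phi_a$. The possibility of doing so is suggested by the intrinsic nature of Weyl's tube formula \citep{adler}, but we check everything directly.

\emph{Step 1: the curve.} Let $\rho\in(0,1/4]$ be an absolute constant, chosen below, and assume $\tau\le\rho/100$. Put $s_0=1-\rho$ and $\mathcal I=[1-\rho,1+\rho]$. Call a smooth function $\psi$ on $\mathcal I$ \emph{admissible} if
\[
\psi(s_0)=s_0,\quad\psi'(s_0)=1,\quad\psi''(s_0)=\tau,\qquad\tau/2\le\psi''\le2\tau,\qquad|\psi'''|\le\tau .
\]
Set
\[
\alpha_0=\sqrt{21}\,(1,1,1,0,0,0),\qquad e_0=(3,-3,1,1,1,0)/\sqrt{21}.
\]
Then $|e_0|=1$, $e_0\cdot\alpha_0=1$ and $e_0^\top K\alpha_0=e_0^\top K^2\alpha_0=0$. The five vectors $e,\alpha,K\alpha,K^2\alpha,Ke$ are linearly independent at $(\alpha_0,e_0)$, and hence on a fixed closed ball around this point. On that ball, let $\mathsf n(\alpha,e)$ be a smooth unit normal to their span.

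Given an admissible $\psi$, we look for curves $\alpha(s),e(s)$ that start from $\alpha_0,e_0$ at $s_0$ and satisfy $\dot\alpha=\psi''e$ and
\begin{equation}\label{eq:ode}
\begin{gathered}
\dot e\cdot e=\dot e\cdot\alpha=0,\qquad\dot e^\top K^j\alpha=-\psi''\,e^\top K^je\quad(j=1,2),\\
\dot e^\top Ke=-\frac{\psi'''}{2\psi''}\,e^\top Ke,\qquad|\dot e|=\Omega .
\end{gathered}
\end{equation}
The five linear equations have a unique solution $\mathsf v(s,\alpha,e)$ in the span of the five vectors. On the ball, $|\mathsf v|\le\Omega/2$ for an absolute constant $\Omega$ that does not depend on $\rho$. We set $\dot e=\mathsf v+(\Omega^2-|\mathsf v|^2)^{1/2}\mathsf n$. This is a smooth differential equation whose speed is bounded by an absolute constant. Its solution exists on $\mathcal I$ if $\rho$ is small. We fix such a $\rho$, with $\Omega\rho\le1/4$.

Differentiating and using \eqref{eq:ode}, we find in turn that
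\begin{equation}\label{eq:cons1}
|e|=1,\qquad e\cdot\alpha=\psi',\qquad e^\top K\alpha=e^\top K^2\alpha=0,
\end{equation}
and that the four quantities
\begin{equation}\label{eq:cons2}
|\alpha|^2-(\psi')^2,\qquad\alpha^\top K\alpha,\qquad\alpha^\top K^2\alpha,\qquad b=\psi''\,e^\top Ke
\end{equation}
are constant in $s$. Their values are fixed by the initial data, so they are the same for all admissible $\psi$. We also have $|\alpha-\alpha_0|\le\tau$ and $|\psi'-1|\le\tau$.

\emph{Step 2: the envelope.} Let $|y-\alpha_0|<\rho/2$. The function
\[
s\mapsto s-e\cdot y=(s-\psi')-e\cdot(y-\alpha)
\]
differs from $s-1$ by at most $|y-\alpha_0|+2\tau<\rho$. Its derivative $\theta=1-\dot e\cdot y=1-\dot e\cdot(y-\alpha)$ lies in $[3/4,5/4]$. It thus has a unique zero $s(y)\in\mathcal I$. This zero is smooth in $y$, with $\nabla s=e/\theta$ and $|s(y)-1|\le|y-\alpha_0|+2\tau$. Define
\[
\Phi(y)=\alpha(s)\cdot y+\psi(s)-s\psi'(s),\qquad s=s(y).
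\]
The derivative of the right-hand side in $s$ is $\psi''(e\cdot y-s)=0$. Hence $\nabla\Phi=\alpha$ and $\nabla^2\Phi=\psi''ee^\top/\theta$. With $f=\sqrt{\psi''}\,e$, property (b) follows from \eqref{eq:cons1} and \eqref{eq:cons2}.

Let $\ell(y)=\Phi(\alpha_0)+\alpha_0\cdot(y-\alpha_0)$. The function $\Phi-\ell$ and its first two derivatives are bounded by $C\tau$. Take a fixed smooth cutoff $\chi$, supported in $|y-\alpha_0|<\rho/2$ and equal to one for $|y-\alpha_0|\le\rho/3$. Replace $\Phi$ by $\ell+\chi(\Phi-\ell)$, which is defined on $\R^6$ and satisfies (a). The normalized measure $\nu/\nu(\R^6)$ has density at most $e^{C\tau\sigma^2}$ with respect to $\mathcal N(\alpha_0,\sigma^{-2}I_6)$. If $c_0$ is small, it follows that
\begin{equation}\label{eq:tail}
\nu(|y-\alpha_0|>\rho/32)\le Ce^{-c_0\sigma^2}\nu(\R^6).
\end{equation}

\emph{Step 3: the distribution of $O$.} Let $\alpha_\perp=\alpha-\psi'e$, which is orthogonal to $e$. For an interval $\mathcal J$ with
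\begin{equation}\label{eq:J}
[1-\rho/16,1+\rho/16]\subset\mathcal J\subset[1-\rho/6,1+\rho/6],
\end{equation}
define
\[
D=\big\{se(s)+\zeta:\ s\in\mathcal J,\ \zeta\perp e(s),\ |\zeta-\alpha_\perp(s)|\le\rho/6\big\}.
\]
For $y=se+\zeta$ with $\zeta\perp e$, we have $|y-\alpha|^2=(s-\psi')^2+|\zeta-\alpha_\perp|^2$. Thus $D$ lies in the open ball of radius $\rho/3$ around $\alpha_0$, where the cutoff has no effect. By the bound on $|s(y)-1|$, it contains the ball of radius $\rho/32$. So \eqref{eq:tail} gives (c).

In the coordinates $(s,\zeta)$ on $D$, we have
\[
O(y)=\big(\psi(s)+\alpha_\perp\cdot\zeta,\ \ K\alpha\cdot\zeta,\ \ 1-\dot e\cdot\zeta\big).
\]
Since $|\nabla s|=1/\theta$, the coarea formula gives
\[
\nu(dy)=\Big(\frac{\sigma^2}{2\pi}\Big)^3\exp\Big(\sigma^2\Big[\psi(s)+\alpha_\perp\cdot\zeta-\frac{s^2+|\zeta|^2}2\Big]\Big)(1-\dot e\cdot\zeta)\,d\zeta\,ds .
\]
The vectors $\alpha_\perp,K\alpha,\dot e$ lie in $e^\perp$, and their Gram matrix is
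\[
\begin{pmatrix}|\alpha|^2-(\psi')^2&\alpha^\top K\alpha&0\\ \alpha^\top K\alpha&\alpha^\top K^2\alpha&-b\\0&-b&\Omega^2\end{pmatrix}.
\]
By \eqref{eq:cons2}, this matrix depends neither on $s$ nor on $\psi$. Up to an isometry of $e^\perp$, the three vectors are therefore always the same. Integrating in $\zeta$, we obtain
\begin{equation}\label{eq:reduce}
\int_Dg(O)\,d\nu=\int_{\mathcal J}\bar g(\psi(s))\,e^{-\sigma^2s^2/2}\,ds,
\end{equation}
where the function $\bar g$ depends on $g$, $\sigma$ and $\tau$, but not on $\psi$ or $\mathcal J$.

\emph{Step 4: the two profiles.} For $s\in[1/2,2]$, let
\[
h(s)=-\frac1{\sigma^2}\log\int_s^\infty e^{-\sigma^2t^2/2}dt=\frac{s^2}2-\frac1{\sigma^2}\log\int_0^\infty e^{-st-t^2/(2\sigma^2)}dt+\frac{\log\sigma^2}{\sigma^2}.
\]
The second expression shows that $h'(s)\ge s$, and that the derivatives of $h$ of orders one to four are bounded uniformly in $\sigma\ge1$. On $\mathcal I$, define $T=h^{-1}(h-c_1\tau)$. This is the flow of the vector field $-1/h'$ at time $c_1\tau$, so $\|T-\mathrm{id}\|_{C^3(\mathcal I)}\le Cc_1\tau$. Differentiating the identity $e^{-\sigma^2h(T)}=e^{c_1\tau\sigma^2}e^{-\sigma^2h}$ gives
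\begin{equation}\label{eq:T}
e^{-\sigma^2T(s)^2/2}\,T'(s)=e^{c_1\tau\sigma^2}e^{-\sigma^2s^2/2}.
\end{equation}
Take a fixed smooth function $\chi_1$ that vanishes near $s_0$ and equals one on $\mathcal J_1=[1-\rho/8,1+\rho/8]$. Set
\[
\psi_0(s)=s+\frac\tau2(s-s_0)^2,\qquad\psi_1(s)=\psi_0\big(s+\chi_1(s)(T(s)-s)\big),\qquad\mathcal J_0=T(\mathcal J_1).
\]
Then $\|\psi_1-\psi_0\|_{C^3(\mathcal I)}\le Cc_1\tau$. For $c_1$ small, both profiles are admissible and both intervals satisfy \eqref{eq:J}. Let $\Phi_a,D_a$ be built from $\psi_a,\mathcal J_a$. Since $\psi_1=\psi_0\circ T$ on $\mathcal J_1$, equations \eqref{eq:reduce} and \eqref{eq:T} give (d).
\end{proof}

\begin{proof}[Proof of Lemma \ref{lem:spin}]
Write a unit vector as $w=\varrho u+z$, with $z\perp u$. Expand $w^{\otimes N}$, and group the terms by their number $j$ of factors $z$. The $2^N$ terms involve orthogonal blocks of $W$, so
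\begin{equation}\label{eq:expand}
H(w)=\sum_{j=0}^N\tbinom Nj^{1/2}\varrho^{N-j}\langle W^{(j)},z^{\otimes j}\rangle,
\end{equation}
where the $W^{(j)}$ are independent standard tensors on $u^\perp$.

Take $\xi=W^{(1)}$ and $\Xi=W^{(2)}$. Near $u$, we have $\varrho=1-|z|^2/2+O(|z|^4)$, which gives the formulas in (a). Each entry of $(H(u),\xi,\Xi)$ is the inner product of $W$ with a sum of at most $N^2$ tensor products of unit vectors, with coefficients at most one. In each product, at least $N-2$ factors equal $u$. This gives the covariance bound.

For (b), let $j\ge1$. For unit vectors, $|z^{\otimes j}-z'^{\otimes j}|^2\le j|z-z'|^2$. The Sudakov--Fernique inequality then gives $\E\sup_{|z|=1}\langle W^{(j)},z^{\otimes j}\rangle\le\sqrt{jd}$. By Gaussian concentration, outside an event of probability at most $\sum_{j\ge0}2e^{-(j+1)d}\le4e^{-d}$,
\[
|\langle W^{(j)},z^{\otimes j}\rangle|\le3\sqrt{(j+1)d}\,|z|^j\qquad\text{for all }j\ge0\text{ and all }z\perp u .
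\]
The cases $j=0,1$ are the first two bounds. For the third, let $t=N|w-u|^2$, and note that $\varrho=1-t/(2N)$ and $N|z|^2\le t$.

If $t\le1$, then $1-\varrho^{N-1}\le1-\varrho^N\le t/2$. By \eqref{eq:expand}, the remainder is at most
\[
C\sqrt d\,\Big(t+t^{3/2}+\sum_{j\ge2}\sqrt{(j+1)t^j/j!}\Big)\le C\sqrt d\,t .
\]
If $t\ge1$, let $\pi_j=\binom Nj\varrho^{2(N-j)}|z|^{2j}$. This is a binomial distribution with mean at most $t$. By the Cauchy--Schwarz inequality,
\[
\frac{|H(w)|}{3\sqrt d}\le\sum_j\sqrt{(j+t)\pi_j}\le\Big(\sum_j(j+t)^3\pi_j\Big)^{1/2}\Big(\sum_{j\ge0}(j+t)^{-2}\Big)^{1/2}\le Ct .
\]
The terms $|H(u)|$ and $|\sg H(u)\cdot(w-u)|$ are also at most $C\sqrt d\,t$.
\end{proof}

\begin{proof}[Proof of Lemma \ref{lem:ext}]
If $S$ is empty, take $F=0$. Otherwise, we use the convex envelope formula of \citet{azagra}. For $x\in S$, the function
\[
a_x(y)=U(x)+\nabla U(x)\cdot(y-x)-M|y-x|^2+M|y|^2
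\]
is affine. For $x,x'\in S$ and $y\ne0$, the definition of $S$ gives
\[
a_x(y)\le U(y)+M|y|^2\le a_{x'}(y)+2M|y-x'|^2 .
\]
The inequality between the outer terms extends to $y=0$ by continuity. Let $g(y)=\inf_{x\in S}\{a_x(y)+2M|y-x|^2\}$, and let $\check g$ be its convex envelope. Then
\begin{equation}\label{eq:squeeze}
a_x(y)\le\check g(y)\le a_x(y)+2M|y-x|^2\qquad(x\in S,\ y\in\R^d).
\end{equation}
The function $g-2M|\cdot|^2$ is concave, so $g(y+h)+g(y-h)\le2g(y)+4M|h|^2$. The same inequality holds for $\check g$, as one sees by translating every point of a convex combination by $\pm h$. As $\check g$ is also convex, $F_0=\check g-M|\cdot|^2$ has a $2M$-Lipschitz gradient.

By \eqref{eq:squeeze}, $F_0=U$ and $\nabla F_0=\nabla U$ on $S$. Two locally Lipschitz maps have the same derivative almost everywhere on the set where they agree, so the Hessians also agree almost everywhere on $S$. Expanding from one point of $S$ gives $|F_0|\le CMd$ and $|\nabla F_0|\le CM\sqrt d$ for $|y|\le3\sqrt d$. We take $F(y)=\chi(|y|/\sqrt d)F_0(y)$, where $\chi$ is smooth, equal to one on $[0,5/2]$, and zero on $[3,\infty)$.
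\end{proof}

\section{Proofs of Theorem \ref{thm:blind} and Corollary \ref{cor:test}}\label{app:blind}

\begin{proof}[Proof of Theorem \ref{thm:blind}]
For $a,a'\in\{0,1\}$, consider the random target of Example \ref{ex} in which $V$ and $V'$ are independent, with the laws of $V^a$ and $V^{a'}$. By Theorem \ref{thm:lower}(i), with probability $1-o(1)$, each particle lies within $2\sqrt d$ of its own center $\pm\bmu$. It is then at distance at least $4\sqrt d$ from the other center, so the other term of $\tilde p$ is a known Gaussian function near this particle. On this event, the record of the mixture is a fixed function of the two single-mode records. By Theorem \ref{thm:lower}(ii), the four laws of the record are within $o(1)$ of each other.

By Theorem \ref{thm:lower}(i) and $\Delta\ge\log d$, both $w_1$ and $\bP(x^{(1)}<0)$ tend in probability to one when $(a,a')=(0,1)$, and to zero when $(a,a')=(1,0)$. We may assume that $\hat w\in[0,1]$. The sum of the two average risks is then at least $\E_{01}[1-\hat w]+\E_{10}[\hat w]-o(1)=1-o(1)$. The same argument applies to $\hat\bQ(x^{(1)}<0)$.
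\end{proof}

\begin{proof}[Proof of Corollary \ref{cor:test}]
An iid sample from $\frac12(p_{V_1}+p_{V_2})$ is obtained from $n$ particles per mode by tossing independent fair coins. The laws of its record under $(0,0)$ and $(0,1)$ are therefore within $o(1)$. Under $(0,0)$, we have $|w_1-1/2|\le2n^{-2}$ with probability $1-o(1)$. On this event, the balanced sample and an iid sample from $p$ are within $2/n$ in total variation, labels included. The test thus accepts the balanced sample with average probability at least $1-\delta-o(1)$ under $(0,0)$, and hence under $(0,1)$. Under $(0,1)$, we have $w_2\le2e^{-\Delta}$ with probability $1-o(1)$. Some target therefore has both properties.
\end{proof}

\section{Proof of Theorem \ref{thm:cover}}\label{app:cover}

From now on, $C$ depends only on $\kappa$. Density ratios are unchanged by a common dilation. After replacing $V$ by $V(\sqrt\kappa\,\cdot)$, we may therefore assume that
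\[
V(x)=|x|^2/2+U(x),\qquad0\preceq\nabla^2U\preceq LI,\qquad L=\kappa^2,\qquad|x_V|\le R .
\]
Let $B$ be a standard Brownian motion in $\R^d$. For $s\in[0,1]$, define
\[
u_s(x)=-\log\E e^{-U(x+B_{1-s})},\qquad X_s=B_s-\int_0^sv_t\,dt,\qquad v_s=\nabla u_s(X_s).
\]
The function $u_s$ is convex by Pr\'ekopa's theorem. The function $L|x|^2/2-u_s(x)$ is also convex, since it is the logarithm of an average of log-convex functions of $x$. Hence $0\preceq\nabla^2u_s\preceq LI$, and $X$ is well defined for every continuous path $B$. It is the F\"ollmer process of $p_V$, that is, the Doob transform of Brownian motion by $e^{-u_s}$, and $X_1\sim p_V$ \citep{follmer,lehec}. The heat equation gives
\begin{equation}\label{eq:hjb}
\partial_su+\tfrac12\mathrm{tr}\,\nabla^2u=\tfrac12|\nabla u|^2 .
\end{equation}
For $s<1$, the spatial derivatives of $u_s$ of order three and higher are multiples of cumulants of the strongly log-concave density proportional to $e^{-U(y)-|y-x|^2/(2(1-s))}$. They are thus bounded on $[0,s_1]\times\R^d$ for every $s_1<1$. This justifies the uses of It\^o's formula and of Malliavin derivatives below \citep[Section 2.2]{nualart}.

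We write $\|\cdot\|_2$ for the norm of $L^2([0,1])$, and set $\|v\|_*^2=\E\|v\|_2^2$.

\begin{lemma}[Regularity of the drift]\label{lem:drift}
Let $\mathrm D$ denote the Malliavin derivative. Then:
\begin{itemize}
\item[(a)] $\|v(\omega)-v(\omega')\|_2\le C\|\omega-\omega'\|_2$ for all continuous driving paths $\omega,\omega'$;
\item[(b)] $\E|v_s-v_t|^2\le L^2d\,|s-t|$ and $\|v\|_*\le R+2L\sqrt d$;
\item[(c)] $\int_0^1\E\|\mathrm D^2v_s\|_\HS^2\,ds\le Cd$.
\end{itemize}
\end{lemma}

\begin{lemma}[Close drifts give close densities]\label{lem:ratio}
Let $v,v'$ be the drifts of two such potentials $V,V'$, driven by the same Brownian motion. For $Y\sim p_{V'}$ and $t\ge0$,
\[
\Pr\Big(\log\frac{p_{V'}(Y)}{p_V(Y)}>C\big(\|v-v'\|_*^2+t\big)\Big)\le2e^{-t}.
\]
\end{lemma}

\begin{proof}[Proof of Theorem \ref{thm:cover}]
Divide $[0,1]$ into $k^2$ equal cells. We use three orthogonal projections for the norm $\|\cdot\|_*$.

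Let $\Pi_1$ project each $v_s$ on the Wiener chaoses of order at most $k$. If $f_j$ is the $j$-th chaos component of $f$, then $\E\|\mathrm D^2f\|_\HS^2=\sum_jj(j-1)\E|f_j|^2$. Lemma \ref{lem:drift}(c) therefore gives $\|v-\Pi_1v\|_*^2\le Cd/k^2$.

Let $\Pi_2$ be the conditional expectation given the increments of $B$ over the cells. The piecewise linear interpolation $\bar B$ of $B$ is a function of these increments, and $\E\|B-\bar B\|_2^2\le d/k^2$. By Lemma \ref{lem:drift}(a), $\|v-\Pi_2v\|_*^2\le\E\|v(B)-v(\bar B)\|_2^2\le Cd/k^2$.

Let $\Pi_3$ average in time over each cell. By Lemma \ref{lem:drift}(b), $\|v-\Pi_3v\|_*^2\le Cd/k^2$.

These projections commute, since $\Pi_2$ preserves each chaos and $\Pi_3$ acts on time only. Their product $\Pi$ satisfies $\|v-\Pi v\|_*\le C\sqrt d/k$. Its range does not depend on $V$, and consists of $dk^2$ polynomials of degree at most $k$ in $dk^2$ variables. Its dimension is at most $(dk^2+1)^{k+1}\le d^{8k}$.

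Partition the ball of radius $R+2L\sqrt d$ in this range into sets of diameter at most $\sqrt d/k$. By the usual volume bound, $(1+4d(R+2L))^{d^{8k}}$ sets suffice. For each set that contains $\Pi v'$ for some potential $V'$ in our class, choose one such $V'$, and put $p_{V'}$ in $\cQ(k,R)$. This family has the stated size. Every $V$ has a chosen $V'$ with $\|v-v'\|_*\le C\sqrt d/k$, and Lemma \ref{lem:ratio} concludes the proof.
\end{proof}

\begin{proof}[Proof of Lemma \ref{lem:drift}]
We use the following fact in a Hilbert space. If $\dot y_s=-A_sy_s+f_s$, with $y_0=0$ and $0\preceq A_s\preceq LI$, then $\frac d{ds}|y_s|\le|f_s|$. Consequently,
\begin{equation}\label{eq:lin}
\sup_s|y_s|\le\|f\|_2,\qquad\|\dot y\|_2\le(1+L)\|f\|_2 .
\end{equation}

(a) Let $y_s=-\int_0^s(v_t(\omega)-v_t(\omega'))\,dt$. Then $\dot y_s=-\bar A_s(y_s+\omega_s-\omega'_s)$, where $\bar A_s$ is the average of $\nabla^2u_s$ on the segment between $X_s(\omega)$ and $X_s(\omega')$. Apply \eqref{eq:lin} with $f=-\bar A(\omega-\omega')$.

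(b) Let $A_s=\nabla^2u_s(X_s)$ and $T_s=\nabla^3u_s(X_s)$. Differentiating \eqref{eq:hjb} and applying It\^o's formula gives
\begin{equation}\label{eq:loc}
dv_s=A_s\,dB_s,\qquad dA_s=T_s\,dB_s+A_s^2\,ds .
\end{equation}
These are the equations of stochastic localization \citep{eldan13}, in another parametrization. The first one, with $\|A_s\|_\HS^2\le L^2d$, gives the bound on increments. It also gives $\E X_1=-v_0$. Since $\nabla^2V\succeq I$, integration by parts yields $\E|X_1-x_V|^2\le\E[\nabla V(X_1)\cdot(X_1-x_V)]=d$. Thus $|v_0|\le R+\sqrt d$, and $\|v\|_*\le|v_0|+L\sqrt d$.

(c) By \eqref{eq:loc}, the drift of $\|A_s\|_\HS^2$ is $\|T_s\|_\HS^2+2\,\mathrm{tr}A_s^3\ge\|T_s\|_\HS^2$. Integrating up to $s_1<1$ and letting $s_1\to1$, we get
\begin{equation}\label{eq:third}
\int_0^1\E\|T_s\|_\HS^2\,ds\le L^2d .
\end{equation}
For a Cameron--Martin direction $h$, the derivative $y_s=\mathrm DX_s[h]$ solves $\dot y_s=-A_sy_s+\dot h_s$. By \eqref{eq:lin}, $\mathrm DX_s$ has operator norm at most one. The second derivative solves
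\[
\frac d{ds}\mathrm D^2X_s=-\mathrm D^2v_s=-A_s\,\mathrm D^2X_s-T_s[\mathrm DX_s,\mathrm DX_s],\qquad\mathrm D^2X_0=0 .
\]
Composition with contractions does not increase the Hilbert--Schmidt norm, so the last term has norm at most $\|T_s\|_\HS$. Applying \eqref{eq:lin} in the space of Hilbert--Schmidt tensors gives
\[
\int_0^1\|\mathrm D^2v_s\|_\HS^2\,ds\le(1+L)^2\int_0^1\|T_s\|_\HS^2\,ds .
\]
We conclude with \eqref{eq:third}.
\end{proof}

\begin{proof}[Proof of Lemma \ref{lem:ratio}]
Primes refer to $V'$, and we take $Y=X'_1$. The density of $p_V$ with respect to the standard Gaussian law is $e^{u_0(0)-u_1}$. Let $\delta_s=\nabla u_s(X'_s)-v'_s$. It\^o's formula for $(u_s-u'_s)(X'_s)$, together with \eqref{eq:hjb}, gives
\[
\log\frac{p_{V'}(Y)}{p_V(Y)}=\int_0^1\delta_s\cdot dB_s+\frac12\|\delta\|_2^2 .
\]
By the exponential supermartingale inequality, the right-hand side is at most $\|\delta\|_2^2+t$ with probability at least $1-e^{-t}$.

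Next, $|\delta_s|\le|v_s-v'_s|+L|X_s-X'_s|$ and $|X_s-X'_s|\le\|v-v'\|_2$. Hence $\|\delta\|_2\le(1+L)\|v-v'\|_2$. By Lemma \ref{lem:drift}(a), $\|v-v'\|_2$ is a $C$-Lipschitz function of $B$ for the Cameron--Martin norm, which dominates $\|\cdot\|_2$. Its mean is at most $\|v-v'\|_*$. Gaussian concentration \citep{ledoux} gives $\|v-v'\|_2\le\|v-v'\|_*+C\sqrt t$ with probability at least $1-e^{-t}$. The two bounds prove the lemma.
\end{proof}

\section{Proofs of Theorem \ref{thm:Z}, Theorem \ref{thm:w}, and Corollary \ref{cor:main}}\label{app:upper}

For $V\in\cV$ and $X\sim p_V$, we have $\E|X-x_V|^2\le\kappa d$. Concentration for strongly log-concave measures \citep{ledoux} then gives
\begin{equation}\label{eq:radius}
\Pr\big(|X-x_V|>\sqrt{\kappa d}+\sqrt{2\kappa t}\big)\le e^{-t}.
\end{equation}

\begin{proof}[Proof of Theorem \ref{thm:Z}]
By homogeneity, we may assume $Z_V=1$. By \eqref{eq:radius}, $|X_1-x_V|\le R$ with probability at least $1-\varepsilon/4$. We condition on such an $X_1$, and translate it to the origin. Put $N=n-1$ and $\eta=\varepsilon/8$, so that $r\ge6\eta^{-2}\log(8|\cQ|/\varepsilon)$. For $q\in\cQ$, the $N$ variables $Y_i=q(X_i)/p_V(X_i)$ are iid, nonnegative, and have mean one. Let $\Sigma_q$ be their sum without the $r$ largest terms, divided by $N$.

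\emph{No density overshoots.} Let $M=2N/r$. The number of $Y_i$ above $M$ is binomial with mean at most $r/2$, so it exceeds $r$ with probability at most $e^{-r/6}$. When it does not, $\Sigma_q\le N^{-1}\sum_i\min(Y_i,M)$. By Chernoff's bound, this average exceeds $1+\eta$ with probability at most $e^{-\eta^2N/(3M)}=e^{-\eta^2r/6}$. A union bound gives $\max_q\Sigma_q\le1+\eta$ with probability at least $1-\varepsilon/4$.

\emph{One density is accurate.} Take the density $q$ of Theorem \ref{thm:cover}, and let $M_0=\exp(C(d/k^2+\log(2/\eta)))$. Then
\[
\E\min(Y_i,M_0)\ge\int_{\{q\le M_0p_V\}}q\ge1-\eta,\qquad\mathrm{Var}\big(\min(Y_i,M_0)\big)\le M_0 .
\]
Suppose that $N\ge rM_0/\eta$. By Chebyshev's inequality, with probability at least $1-M_0/(N\eta^2)\ge1-\varepsilon/4$,
\[
\Sigma_q\ge\frac1N\sum_i\min(Y_i,M_0)-\frac{rM_0}N\ge1-3\eta .
\]
On these events, $1/\hat Z\in[1-3\eta,1+\eta]$, and so $|\hat Z-1|\le\varepsilon$. Finally, our choice of $k$ gives
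\[
\log(rM_0/\eta)\le C\Big(k\log d+\frac d{k^2}+\log\frac1\varepsilon\Big)\le C\Big(\Lambda_d+\log\frac1\varepsilon\Big).\qedhere
\]
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:w}]
Write $Z_j=Z_{V_j}$, $Z=\sum_jZ_j$ and $\varepsilon'=\varepsilon/(16J)$, and let $s$ be the separation. By \eqref{eq:radius}, with probability at least $1-\varepsilon/2$, every particle is within $\rho=\sqrt{\kappa d}+\sqrt{2\kappa\log(2nJ/\varepsilon)}$ of the minimizer of its own potential. The Hessian bounds imply
\[
(2\pi\kappa)^{-d/2}e^{-\kappa|x-x_V|^2/2}\le p_V(x)\le(\kappa/2\pi)^{d/2}e^{-|x-x_V|^2/(2\kappa)}.
\]
At a particle of mode $j$, and for $l\ne j$, the assumption on $s$ therefore gives
\[
p_{V_l}/p_{V_j}\le\kappa^d\exp\big(\kappa\rho^2/2-(s-\rho)^2/(2\kappa)\big)\le\varepsilon'.
\]
Hence $e^{-V_j}\le\tilde p\le(1+\varepsilon'Z/Z_j)e^{-V_j}$ at all particles of mode $j$.

The estimator \eqref{eq:est} is nondecreasing in each value $\tilde p(X_i)$, and homogeneous of degree one in these values. We compare it with the same estimator computed from $e^{-V_j}$. By Theorem \ref{thm:Z}, outside a further event of probability at most $J\varepsilon'$,
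\[
(1-\varepsilon')Z_j\le\hat Z_j\le(1+\varepsilon')(Z_j+\varepsilon'Z)\qquad\text{for all }j .
\]
Thus $\sum_j|\hat Z_j/Z-w_j|\le3J\varepsilon'$. Normalization at most doubles this error, so $\sum_j|\hat w_j-w_j|\le\varepsilon$. The last claim follows from
\[
\bP-\bQ_m=\sum_j\Big(w_j-\frac{m_j}m\Big)p_{V_j}+\sum_{j:\,m_j>0}\frac{m_j}m\big(p_{V_j}-\bQ^j\big).\qedhere
\]
\end{proof}

\begin{proof}[Proof of Corollary \ref{cor:main}]
For the upper bounds, apply Theorems \ref{thm:Z} and \ref{thm:w} with $\varepsilon=0.1$, $J=2$, and the smallest allowed $n$. Then $\log n\le C\Lambda_d\le Cd$, so a separation of $C'\sqrt d$ suffices.

For the lower bounds, a procedure may discard particles, so it is enough to consider $n=\lfloor e^{c\Lambda_d}\rfloor$. In Example \ref{ex}, the minimizers of $V$ and $V'$ have norm at most $3\sqrt d$. With $\mu=s/2+3\sqrt d$, all its targets thus have separation at least $s$. A successful estimator of $w_1$, clipped to $[0,1]$, would have expected error at most $0.2$, which contradicts Theorem \ref{thm:blind}. A successful estimator of $Z_V$ would distinguish $V^0$ from $V^1$ with probability $0.9-o(1)$, since $z_0/z_1\ge d$. This contradicts Theorem \ref{thm:lower}(ii).
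\end{proof}

\end{document}
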